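\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.9cm,right=2.9cm,top=2.8cm,bottom=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\dot W^{s,p}}
\newcommand{\cH}{\mathcal H_U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\Er}{E_{\rm rad}}

\title[Stability for the fractional $p$-Sobolev inequality]{Sharp Quantitative Stability for the Fractional $p$-Sobolev Inequality: The Case $1<p<2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a stability estimate with the optimal exponent $2$ for the fractional Sobolev inequality in $\dot W^{s,p}(\R^n)$, for all $0<s<1$ and $1<p<2$ with $sp<n$. The extremals of this inequality are not known explicitly. We show that each of them is nondegenerate, and that there are only finitely many up to symmetries.

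\medskip
\noindent{\it {\bf Key words:} Fractional Sobolev inequality, sharp stability, nondegeneracy, fractional $p$-Laplacian.}
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge1$, $0<s<1$, $1<p<n/s$ and $p^*=np/(n-sp)$. For a real function $u$ on $\R^n$, put
\[
Du(x,y)=u(x)-u(y),\qquad d\mu=\frac{dx\,dy}{|x-y|^{n+sp}},\qquad [u]^p=\iint|Du|^p\,d\mu .
\]
Let $\W$ be the space of $u\in L^{p^*}(\R^n)$ with $[u]<\infty$. The fractional Sobolev inequality, with its best constant $S$, reads
\begin{equation}\label{sob}
S\|u\|_{p^*}\le[u],\qquad u\in\W .
\end{equation}
We write $\cM$ for the set of functions that give equality, including $0$. It is invariant under the maps
\[
T_gu(x)=a\lambda^{\frac{n-sp}p}u(\lambda x+z),\qquad g=(a,\lambda,z),\quad a\ne0,\ \lambda>0,\ z\in\R^n .
\]

The question whether the deficit in a sharp Sobolev inequality controls the distance to the extremals goes back to Brezis and Lieb \cite{BL85}. For the inequality with the gradient, Bianchi and Egnell \cite{BE} answered it when $p=2$. For other $p$, following \cite{CFMP,FN,Neu}, Figalli and Zhang \cite{FZ} proved the estimate with the best exponent $\max\{2,p\}$. Fan, Li and Zhang \cite{FLZ1,FLZ2} obtained the same exponent for the affine Sobolev inequality. Frank, Li and Yang \cite{FLY} did so independently for $p\ge2$.

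For \eqref{sob}, two values of $p$ are well understood. At the endpoint $p=1$ the inequality is the fractional isoperimetric inequality, whose sharp stability was proved in \cite{FFMMM}. For $p=2$, Lieb \cite{Lieb} found the extremals and Chen, Frank and Weth \cite{CFW} proved quadratic stability. An affine version for $p=2$ is in \cite{FLZ0}.

For the remaining $p$, Brasco, Mosconi and Squassina \cite{BMS} showed that extremals exist and are radial and monotone, and they determined their decay. No formula for the extremals is known. This is the obstacle to stability, because one has to know the kernel of the second variation. That kernel was computed for $p=2$ in \cite{CFW,DPS}, and for the gradient inequality in \cite{FN,PV}, in each case from the explicit extremal.

\subsection*{Main result and comparison with earlier work}

For $u\in\W\setminus\{0\}$ let
\[
d(u,\cM)=\inf_{V\in\cM}\frac{[u-V]}{[u]}\in[0,1].
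\]

\begin{theorem}\label{main}
Let $0<s<1$, $1<p<2$ and $sp<n$. There is $c=c(n,s,p)>0$ such that
\begin{equation}\label{stab}
\frac{[u]}{S\|u\|_{p^*}}-1\ge c\,d(u,\cM)^2\qquad\text{for all }u\in\W\setminus\{0\}.
\end{equation}
The exponent $2$ cannot be replaced by a smaller one.
\end{theorem}

The proof rests on the next theorem. Let $U$ be a positive radial extremal with $[U]^p=\int U^{p^*}=:M$. Set
\[
B(\psi)=\iint|DU|^{p-2}|D\psi|^2\,d\mu,\qquad \cH=\{\psi\in\W:B(\psi)<\infty\}.
\]
Up to a factor, the second variation of the deficit at $U$ is
\begin{equation}\label{Q}
Q(\psi)=(p-1)B(\psi)-(p^*-1)\int U^{p^*-2}\psi^2+\frac{p^*-p}{M}\Big(\int U^{p^*-1}\psi\Big)^2 .
\end{equation}

\begin{theorem}\label{nondeg}
Under the assumptions of Theorem~\ref{main}, the distributions
\begin{equation}\label{tangent}
U,\qquad \tfrac{n-sp}{p}U+x\cdot\nabla U,\qquad \partial_1U,\dots,\partial_nU
\end{equation}
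belong to $\cH$ and form a basis of $\ker Q$.
\end{theorem}

\begin{corollary}\label{finite}
Under the same assumptions, \eqref{sob} has only finitely many extremals up to the maps $T_g$.
\end{corollary}

We know of no earlier stability estimate for \eqref{sob}, and no earlier nondegeneracy theorem for its extremals, with $0<s<1$ and $p\notin\{1,2\}$. We do not prove that the extremal is unique up to symmetries, and we make no claim for $p>2$.

\subsection*{Strategy of the proof}

We take the plan of the stability proof from Fan, Li and Zhang \cite{FLZ2}. They view their energy as assembled from scalar quantities, the directional derivatives, and bound the Taylor remainder of each one separately. They then divide the perturbation by the resulting two-scale quantity rather than by its norm, a device that originates in \cite{FZ}. The limit lies in the Hilbert space of the second variation, although the perturbations need not.

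We apply this plan to the increments $Du(x,y)$. The two-scale quantity becomes
\begin{equation}\label{D}
\cD(u)=\iint G(DU,Du)\,d\mu,\qquad G(a,b)=(|a|+|b|)^{p-2}b^2 .
\end{equation}
Suppose that $u_j\to0$ and that the deficit of $U+u_j$ is $o(\cD(u_j))$. We show that a subsequence of $u_j/\cD(u_j)^{1/2}$ converges weakly to a nonzero element of $\ker Q$. This reduces Theorem~\ref{main} to Theorem~\ref{nondeg}. It also shows that the derivatives of $U$ lie in $\cH$, without any regularity theory.

The difficult part of Theorem~\ref{nondeg} is the radial one. As in the work of Frank, Lenzmann and Silvestre \cite{FL,FLS} on the fractional Laplacian, we count the sign changes of a second radial eigenfunction. Their count uses a local extension problem, which we do not have. We use instead that the radial kernel $J$ of $B$ satisfies
\begin{equation}\label{cross}
J(r_1,r_3)J(r_2,r_4)<\min\big\{J(r_1,r_2)J(r_3,r_4),\ J(r_1,r_4)J(r_2,r_3)\big\}
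\end{equation}
for $r_1<r_2<r_3<r_4$. This follows from $p<2$ and the monotonicity of $U$ alone. Such inequalities are familiar from oscillation matrices \cite{GK} and planar electrical networks \cite{CIM}, where minors of all orders have a sign. We show that \eqref{cross} by itself forces a second eigenfunction to change sign at most twice. In a two-dimensional eigenspace, some eigenfunction would have to acquire a new sign change at its far end, and we rule this out.

Section~\ref{sec2} contains the second variation and the nonlinear estimates. Section~\ref{sec3} proves Theorem~\ref{nondeg} and the local form of \eqref{stab}. Theorem~\ref{main} and Corollary~\ref{finite} are proved in Section~\ref{sec4}. Appendix~\ref{app} contains the nodal theorem for matrices that satisfy \eqref{cross}.

\section{Second variation and local estimates}\label{sec2}

From now on $1<p<2$, and $\delta(u)=[u]^p-S^p\|u\|_{p^*}^p$. Constants may depend on $n,s,p$ and on the extremal under consideration. We use the Hardy inequality $\int|u|^p|x|^{-sp}\le C[u]^p$ on $\W$ \cite{FS,BGV}. We also use the standard embedding and local compactness theorems for fractional Sobolev spaces \cite[Sections 6 and 7]{DPV}.

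\subsection{The weighted Sobolev space}

By \cite[Theorem~1.1]{BMS}, every nonzero extremal is mapped by some $T_g$ to a function $U$ that is positive, bounded, radial and nonincreasing, and for which $|x|^{(n-sp)/(p-1)}U(x)$ has a positive finite limit at infinity. Fix such a $U$, normalized by $[U]^p=\int U^{p^*}=M$. Then $S^p=M^{1-p/p^*}$ and
\begin{equation}\label{EL}
\iint|DU|^{p-2}DU\,D\psi\,d\mu=\int U^{p^*-1}\psi,\qquad\psi\in\W .
\end{equation}
The boundedness and decay of $U$ give $U(x)\le C_0U(2x)$ for some $C_0\ge1$, and
\begin{equation}\label{omega}
\omega(x):=|x|^{sp}U(x)^{p^*-p}\quad\text{is bounded and tends to $0$ as $|x|\to0$ or $|x|\to\infty$.}
\end{equation}

We identify radial functions with functions on $(0,\infty)$. For $|x|=r<t$, the mean of $|x-y|^{-n-sp}$ over the sphere $|y|=t$ is
\[
K(r,t)=t^{-n-sp}F(r^2/t^2),\qquad F(z)={}_2F_1\big(\tfrac{n+sp}2,\tfrac{sp}2+1;\tfrac n2;z\big).
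\]
The Taylor coefficients of $F$ are positive, and $F(z)\asymp(1-z)^{-1-sp}$ on $[0,1)$. In particular $\tau\mapsto\log F(e^\tau)$ has positive first and second derivatives for $\tau<0$. Hence
\begin{equation}\label{signs}
\partial_rK>0,\qquad\partial_tK<0,\qquad\partial_r\partial_t\log K<0\qquad\text{for }0<r<t .
\end{equation}

\begin{lemma}\label{strict}
$U$ is strictly decreasing in $|x|$. In particular $DU\ne0$ almost everywhere.
\end{lemma}

\begin{proof}
Suppose that $U=c$ on an annulus $a<|x|<b$. Testing \eqref{EL} with functions supported there gives, for $a<r<b$,
\[
\tfrac12c^{p^*-1}=\int_{|y|>b}(c-U(y))^{p-1}K(r,|y|)\,dy-\int_{|y|<a}(U(y)-c)^{p-1}K(|y|,r)\,dy .
\]
By \eqref{signs} the right side is strictly increasing in $r$, a contradiction.
\end{proof}

The function $G$ in \eqref{D} is nonincreasing in $|a|$ and nondecreasing in $|b|$. It satisfies $G(a,b+b')\le4G(a,b)+4G(a,b')$ and
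\begin{equation}\label{Gmin}
\tfrac12\min\{|a|^{p-2}b^2,|b|^p\}\le G(a,b)\le\min\{|a|^{p-2}b^2,|b|^p\}.
\end{equation}
As in \cite{FLZ2}, H\"older's inequality gives
\begin{equation}\label{Dnorm}
c[u]^2\le\cD(u)\le[u]^p\qquad\text{if }[u]\le1 .
\end{equation}

The next lemma is a weighted Hardy inequality. Its proof uses an absorption argument in the spirit of \cite{Dyda}.

\begin{lemma}\label{hardy}
Let $\Gamma(a,b)$ be either $G(a,b)$ or $|a|^{p-2}b^2$. If $I=\int\Gamma(U,u)|x|^{-sp}\,dx$ is finite, then
\[
I\le C\iint_{|y|>2|x|}\Gamma\big(U(x),Du(x,y)\big)\,|y|^{-n-sp}\,dx\,dy .
\]
\end{lemma}

\begin{proof}
For $|y|>|x|$ we have $U(y)\le U(x)$, and so
\[
\Gamma(U(x),u(x))\le4\Gamma(U(x),Du)+4\Gamma(U(y),u(y)).
\]
Multiply by $|y|^{-n-sp}$ and integrate over $|y|>L|x|$, where $L\ge2$. The left side becomes $|\mathbb S^{n-1}|L^{-sp}I/(sp)$, and the last term becomes $4|\mathbb S^{n-1}|L^{-n}I/n$. Since $sp<n$, the last term is absorbed when $L$ is large.
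\end{proof}

If $|y|>2|x|$, then $|DU|\le U(x)$ and $|x-y|\le2|y|$. Moreover $G(U,u)\le|u|^p$. Therefore
\begin{equation}\label{hardyG}
\int G(U,u)|x|^{-sp}\,dx\le C\,\cD(u),\qquad u\in\W .
\end{equation}
Let $\cX=L^2(U^{p-2}|x|^{-sp}dx)$ and $dm=U^{p^*-2}dx$. Thus $dm=\omega\,U^{p-2}|x|^{-sp}dx$.

\begin{lemma}\label{space}
We have $\cH=\{\psi\in\cX:B(\psi)<\infty\}$, and $\|\psi\|_{\cX}^2+[\psi]^2\le CB(\psi)$ on $\cH$. With the norm $B^{1/2}$, the space $\cH$ is a Hilbert space that embeds compactly in $L^2(m)$.
\end{lemma}

\begin{proof}
H\"older's inequality gives $[\psi]^2\le CB(\psi)$. If $\psi\in\cH$, apply \eqref{hardyG} to $t\psi$, divide by $t^2$ and let $t\to0$. This gives $\|\psi\|^2_{\cX}\le CB(\psi)$.

Conversely, let $\psi\in\cX$ with $B(\psi)<\infty$. Then $[\psi]$ and $\int|\psi|^p|x|^{-sp}$ are finite by H\"older's inequality. A standard cutoff $\theta_R=\theta(\cdot/R)$ satisfies $\int|D\theta_R|^p|x-y|^{-n-sp}dy\le C|x|^{-sp}$, so $[\theta_R\psi]$ is bounded in $R$. The Sobolev inequality and Fatou's lemma give $\psi\in L^{p^*}$.

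Completeness follows from Fatou's lemma. Finally, $U$ is bounded, so $\iint|D\psi|^2d\mu\le CB(\psi)$. Bounded sets in $\cH$ are therefore precompact in $L^2_{\rm loc}$, and \eqref{omega} controls the tails.
\end{proof}

\subsection{The quadratic form $Q$}

For $\gamma>1$ put $R_\gamma(a,b)=|a+b|^\gamma-|a|^\gamma-\gamma|a|^{\gamma-2}ab$. By homogeneity and Taylor's formula,
\begin{equation}\label{R}
R_\gamma(a,b)\asymp(|a|+|b|)^{\gamma-2}b^2 .
\end{equation}
If $a\ne0$, $b_j\to b$ and $t_j\to0$, then $t_j^{-2}R_\gamma(a,t_jb_j)\to\frac{\gamma(\gamma-1)}2|a|^{\gamma-2}b^2$.

Let $u\in\W$ be small, and set
\[
X=\int|U+u|^{p^*}-M=p^*\int U^{p^*-1}u+\int R_{p^*}(U,u).
\]
We expand $S^p\|U+u\|_{p^*}^p=M(1+X/M)^{p/p^*}$ and use \eqref{EL} to cancel the linear terms. This gives
\begin{equation}\label{expand}
\delta(U+u)=\iint R_p(DU,Du)\,d\mu-\frac p{p^*}\int R_{p^*}(U,u)+\frac{p(p^*-p)}{2M(p^*)^2}X^2+O(|X|^3).
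\end{equation}
For $\psi\in\cH$, dominated convergence yields
\begin{equation}\label{second}
\delta(U+t\psi)=\tfrac p2\,t^2Q(\psi)+o(t^2).
\end{equation}
The dominating functions are $C|DU|^{p-2}|D\psi|^2$ for the first integral and $C(U^{p^*-2}\psi^2+|\psi|^{p^*})$ for the second. In particular $Q\ge0$ on $\cH$.

Put
\[
\Lambda=\frac{p^*-1}{p-1}>1,\qquad P(\psi)=B(\psi)-\Lambda\|\psi\|_{L^2(m)}^2 .
\]
We use the same letter for a quadratic form and its bilinear form. By \eqref{EL}, $U$ is an eigenfunction of $B$ in $L^2(m)$ with eigenvalue $1$, and $Q(U,\cdot)=0$. On the orthogonal complement of $U$ in $L^2(m)$ we have $Q=(p-1)P$. Hence
\begin{equation}\label{index}
P(\psi)\ge0\quad\text{whenever}\quad\int U^{p^*-1}\psi=0 .
\end{equation}
So the eigenvalue $1$ is simple, and all other eigenvalues are at least $\Lambda$. Moreover
\[
\ker Q=\R U\oplus E,\qquad E=\{\phi\in\cH:P(\phi,\cdot)=0\}.
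\]
The space $E$ has finite dimension and is orthogonal to $U$. Let $\Er$ be the subspace of its radial elements.

\subsection{A nonlinear bound}

The set where a perturbation is larger than $U$ contributes only at higher order.

\begin{lemma}\label{large}
For $u\in\W$ we have $\int_{\{|u|>2U\}}|u|^{p^*}\le C\,\cD(u)^{p^*/p}$.
\end{lemma}

\begin{proof}
Since $\cD(|u|)\le\cD(u)$, we may assume $u\ge0$. Let $w=(u-U)_+$. By \eqref{sob} it suffices to show that $[w]^p\le C\cD(u)$.

We use a truncation of the Picone test function $u^2/U$. Put $\theta=\min\{u/U,1\}$ and
\[
\zeta=2\theta u-\theta^2U=\max_{0\le\tau\le1}(2\tau u-\tau^2U).
\]
Then $0\le\zeta\in\W$ and $D\zeta\le2\theta(x)Du-\theta(x)^2DU$. For $|x|<|y|$ we have $DU>0$. Testing \eqref{EL} with $\zeta$ therefore gives
\[
\iint_{|x|<|y|}\theta(x)^2(DU)^p\,d\mu\le2\iint_{|x|<|y|}\theta(x)(DU)^{p-1}|Du|\,d\mu .
\]
For $a>0$ and $0\le\theta\le1$ we have $2\theta a^{p-1}|b|\le\frac12\theta^2a^p+4G(a,b)$. To see this, use \eqref{Gmin} in the two cases $|b|\le a$ and $|b|>a$. Hence
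\begin{equation}\label{picone}
\iint_{|x|<|y|}\theta(x)^2(DU)^p\,d\mu\le C\cD(u).
\end{equation}

We now estimate $[w]^p$. The pairs with $|y|>2|x|$ contribute at most $C\int w^p|x|^{-sp}$. This is at most $C\cD(u)$ by \eqref{hardyG}, since $w^p\le2G(U,u)$.

Next let $|x|<|y|\le2|x|$ and $Dw\ne0$. Then $U(x)\le C_0U(y)$ and $|Dw|\le|Du|+DU$. If $\theta(x)\ge1/(2C_0)$, then by \eqref{Gmin}
\[
|Dw|^p\le CG(DU,Du)+C\theta(x)^2(DU)^p .
\]
Otherwise $u(x)<U(y)/2$ and $w(x)=0$, which forces $u(y)>U(y)$. Then $|Du|>U(y)/2\ge DU/(2C_0)$, and so $|Dw|^p\le CG(DU,Du)$. Integrating and using \eqref{picone} completes the proof.
\end{proof}

\section{Nondegeneracy and nonlinear coercivity near an extremal}\label{sec3}

\subsection{Two-scale compactness}

\begin{proposition}\label{twoscale}
Let $u_j\in\W\setminus\{0\}$ and $\rho_j=\cD(u_j)^{1/2}$. Assume that $[u_j]\to0$ and $\delta(U+u_j)=o(\rho_j^2)$. Then a subsequence of $u_j/\rho_j$ converges weakly in $\W$ to a nonzero element of $\ker Q$.
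\end{proposition}

\begin{proof}
By \eqref{Dnorm}, $\rho_j\to0$ and $\psi_j=u_j/\rho_j$ is bounded in $\W$. Along a subsequence, $\psi_j\to\psi$ weakly and almost everywhere. By Fatou's lemma and \eqref{R},
\begin{equation}\label{lower}
\liminf_{j\to\infty}\rho_j^{-2}\iint R_p(DU,Du_j)\,d\mu\ge\max\Big\{c,\ \frac{p(p-1)}2B(\psi)\Big\}
\end{equation}
for some $c>0$. The left side is finite by \eqref{R}, so $\psi\in\cH$. We claim that
\begin{equation}\label{potential}
\rho_j^{-2}\int R_{p^*}(U,u_j)\to\frac{p^*(p^*-1)}2\int U^{p^*-2}\psi^2 .
\end{equation}

By Lemma~\ref{large}, the set $\{|u_j|>2U\}$ contributes $O(\rho_j^{2p^*/p-2})=o(1)$. Let $h_j$ be the integrand multiplied by the indicator of the complementary set. Then $h_j$ converges almost everywhere to the integrand on the right of \eqref{potential}, and
\[
h_j\le C\omega\,\rho_j^{-2}G(U,u_j)|x|^{-sp}.
\]
By \eqref{hardyG} and \eqref{omega}, the integral of $h_j$ outside a large compact annulus is uniformly small.

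Let $\tilde u_j$ be the truncation of $u_j$ at the levels $\pm2\|U\|_\infty$. Then $|D\tilde u_j|^2\le CG(DU,Du_j)$. The Sobolev inequality in $\dot H^{sp/2}$ shows that $\tilde u_j/\rho_j$ is bounded in $L^{2n/(n-sp)}$. On a compact annulus we have $h_j\le C\tilde u_j^2/\rho_j^2$, so $(h_j)$ is uniformly integrable there. Vitali's theorem gives \eqref{potential}.

In \eqref{expand} with $u=u_j$ we now have $X/\rho_j\to p^*\int U^{p^*-1}\psi$. Divide \eqref{expand} by $\rho_j^2$ and use \eqref{lower} and \eqref{potential}. We obtain
\[
\max\Big\{\frac{2c}p,\ (p-1)B(\psi)\Big\}\le(p^*-1)\int U^{p^*-2}\psi^2-\frac{p^*-p}M\Big(\int U^{p^*-1}\psi\Big)^2 .
\]
Thus $\psi\ne0$ and $Q(\psi)\le0$. Since $Q\ge0$, it follows that $\psi\in\ker Q$.
\end{proof}

\begin{corollary}\label{directions}
Let $V_j\in\cM$ and $t_j>0$. If $V_j\to U$ in $\W$ and $(V_j-U)/t_j\to Z$ in the sense of distributions, then $Z\in\ker Q$.
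\end{corollary}

\begin{proof}
We may assume $Z\ne0$. Apply Proposition~\ref{twoscale} to $u_j=V_j-U$, and let $\psi\ne0$ be the weak limit. Pairing with a test function that does not annihilate $\psi$ shows that $\rho_j/t_j$ converges. Hence $Z$ is a multiple of $\psi$.
\end{proof}

\subsection{The nonradial part of the kernel}

The following reflection argument is standard.

\begin{lemma}\label{nonradial}
$\dim E\le n+\dim\Er$.
\end{lemma}

\begin{proof}
Let $e$ be a unit vector, $\sigma$ the reflection in $e^\perp$, and $H=\{x\cdot e>0\}$. Let $\phi\in E$ be odd under $\sigma$, and set $\tilde\phi=|\phi|\operatorname{sgn}(x\cdot e)$. Writing both energies as integrals over $H\times H$, we find
\begin{multline*}
B(\phi)-B(\tilde\phi)=4\iint_{H\times H}\big(|\phi(x)\phi(y)|-\phi(x)\phi(y)\big)\,|DU|^{p-2}\\
\times\big(|x-y|^{-n-sp}-|x-\sigma y|^{-n-sp}\big)\,dx\,dy .
\end{multline*}
The integrand is nonnegative, so $\tilde\phi\in\cH$. Since $\tilde\phi$ is odd, \eqref{index} gives $B(\tilde\phi)\ge B(\phi)$. Hence $\phi$ does not change sign in $H$.

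Now let $\phi\in E$ satisfy the $n$ conditions $\int\phi(x)\,x\,e^{-|x|^2}dx=0$. For every $e$, the function $\phi-\phi\circ\sigma\in E$ has one sign in $H$ and is orthogonal to $(x\cdot e)e^{-|x|^2}$. It therefore vanishes. So $\phi$ is radial.
\end{proof}

\subsection{Sign changes of radial eigenfunctions}

For radial $\psi$ we have
\[
B(\psi)=2\iint_{|x|<|y|}J(|x|,|y|)\,|D\psi|^2\,dx\,dy,\qquad J(r,t)=(U(r)-U(t))^{p-2}K(r,t).
\]
We say that a function on $(0,\infty)$ \emph{changes sign at most twice} if there are no four Lebesgue points $r_1<r_2<r_3<r_4$ at which its values are nonzero and alternate in sign. This property is preserved under convergence almost everywhere.

\begin{proposition}\label{nodal}
Every $\phi\in\Er$ changes sign at most twice.
\end{proposition}

\begin{proof}
Normalize $\|\phi\|_{L^2(m)}=1$. We first perturb the kernel so that $\phi$ is close to a simple eigenfunction, and then approximate by matrices.

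\emph{Step 1: perturbation.} For $\chi\in C_c^\infty(\{0<r<t\})$ put
\[
\beta_\chi(\psi)=2\iint_{|x|<|y|}(\chi J)(|x|,|y|)\,|D\psi|^2\,dx\,dy .
\]
We claim that every quadratic form on $\Er$ is the restriction of some $\beta_\chi$. Let $\Psi=(\psi_1,\dots,\psi_d)$ be a basis of $\Er$. If the claim fails, there is a nonzero quadratic form $a$ on $\R^d$ with $a(\Psi(r)-\Psi(t))=0$ for almost every $(r,t)$. For a generic $t_0$, polarization gives
\[
a\big(\Psi(r)-\Psi(t_0),\Psi(t)-\Psi(t_0)\big)=0\quad\text{for almost every }(r,t).
\]
No nonzero element of $\Er$ is constant. So the vectors $\Psi(r)-\Psi(t_0)$ span $\R^d$, even after a null set of $r$ is removed. Hence $a=0$, and the claim follows.

Choose $\chi$ with $\beta_\chi(\psi)=\|\psi\|^2_{L^2(m)}-\langle\psi,\phi\rangle_{L^2(m)}^2$ on $\Er$. Consider $\tilde B=B+\varepsilon\beta_\chi$ on the radial functions in $\cH$. We have $|\beta_\chi|\le CB$, and the restriction of $\beta_\chi$ to $\Er$ has a simple lowest eigenvalue, with eigenvector $\phi$. By first-order perturbation theory \cite[Chapter VII]{Kato}, for small $\varepsilon>0$ the first two eigenvalues $\lambda_1<\lambda_2$ of $\tilde B$ in $L^2(m)$ are simple. Denote the normalized eigenfunctions by $\phi_1,\phi_2$. With a suitable choice of sign, $\phi_2\to\phi$ as $\varepsilon\to0$.

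It therefore suffices to show that $\phi_2$ changes sign at most twice, for each small $\varepsilon>0$. The form $\tilde B$ is obtained from $B$ by replacing $K$ with $\tilde K=(1+\varepsilon\chi)K$. For small $\varepsilon$ we have $K/2\le\tilde K\le2K$, and $\tilde K$ still satisfies \eqref{signs}.

\emph{Step 2: regularization.} For $0<\eta<1/2$ and $r<t$, put
\[
J_\eta(r,t)=\big((1+\eta)U(r)-U(t)\big)^{p-2}\,\tilde K\big((1-\eta)r,t\big),
\]
and let $B_\eta$ be the corresponding form. As $\eta\downarrow0$, the kernel $J_\eta$ increases to that of $\tilde B$.

We check that $J_\eta$ satisfies \eqref{cross}. It is strictly increasing in $r$ and strictly decreasing in $t$. This gives $J_\eta(r_1,r_3)<J_\eta(r_1,r_2)$ and $J_\eta(r_2,r_4)<J_\eta(r_3,r_4)$, and hence the first inequality. The second inequality holds for the factor $\tilde K$ by the last condition in \eqref{signs}. For the other factor, put $v_i=(1+\eta)U(r_i)$ for $i=1,2$, and $v_i=U(r_i)$ for $i=3,4$. Then $v_1>v_2>v_3>v_4$ and
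\[
(v_1-v_3)(v_2-v_4)-(v_1-v_4)(v_2-v_3)=(v_1-v_2)(v_3-v_4)>0 .
\]
Since $p-2<0$, this factor satisfies the second inequality too.

We also have
\[
c\,U(r)^{p-2}t^{-n-sp}\le J_\eta(r,t)\le C_\eta\,U(r)^{p-2}t^{-n-sp},
\]
with $c$ independent of $\eta$. The upper bound gives $B_\eta(\psi)\le C_\eta\|\psi\|_{\cX}^2$. The lower bound and Lemma~\ref{hardy} give
\begin{equation}\label{uniform}
\|\psi\|_{\cX}^2\le CB_\eta(\psi)\qquad\text{for radial }\psi\in\cX,
\end{equation}
with $C$ independent of $\eta$.

\emph{Step 3: discretization.} Let $\eta_j\to0$. Radial step functions with compact support in $\R^n\setminus\{0\}$ are dense among the radial functions in $\cX$. We can therefore approximate $\phi_1$ and $\phi_2$ in $\cX$ by elements of a space $Y_j$ spanned by the indicators of finitely many disjoint annuli. Since $B_{\eta_j}\le\tilde B$, the min--max principle allows us to choose $Y_j$ so that the first two eigenvalues of $B_{\eta_j}$ on $Y_j$ satisfy
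\[
\lambda_i^j\le\lambda_i+1/j,\qquad i=1,2 .
\]
Let $\phi_1^j,\phi_2^j$ be corresponding eigenfunctions, orthonormal in $L^2(m)$.

Order the annuli $A_1,A_2,\dots$ by radius. In the orthonormal basis $m(A_i)^{-1/2}\mathbf 1_{A_i}$, the matrix of $B_{\eta_j}$ has the off-diagonal entries
\[
-2\,m(A_i)^{-1/2}m(A_l)^{-1/2}\iint_{A_i\times A_l}J_{\eta_j},\qquad i<l .
\]
Integrating \eqref{cross} over four different annuli shows that this matrix satisfies the hypothesis of Proposition~\ref{matrix}. Hence $\phi_2^j$ changes sign at most twice.

\emph{Step 4: the limit.} By \eqref{uniform}, the sequences $(\phi_i^j)_j$ are bounded in $\cX$. Divide an interval $[1/R,R]$ into equal intervals of small length $h$. If $r<t$ lie in the same one and $\eta_j<h$, then $J_{\eta_j}(r,t)\ge c_Rh^{-1-sp}$. So the squared $L^2(1/R,R)$-distance from $\phi_i^j$ to its averages over these intervals is at most $C_Rh^{sp}$, for all large $j$. This gives precompactness in $L^2(1/R,R)$, and \eqref{omega} controls the tails.

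Along a subsequence, therefore, $\phi_i^j\to\psi_i$ in $L^2(m)$ and almost everywhere. The limits are orthonormal. By Fatou's lemma and Lemma~\ref{space}, they lie in $\cH$ and satisfy $\tilde B(\psi_i)\le\lambda_i$. Since both eigenvalues are simple, $\psi_1=\pm\phi_1$ and then $\psi_2=\pm\phi_2$. Thus $\phi_2$ changes sign at most twice.
\end{proof}

\subsection{The radial part of the kernel}

\begin{proposition}\label{radial}
$\dim\Er\le1$.
\end{proposition}

\begin{proof}
Suppose that $\Er$ contains a two-dimensional subspace, and let $\mathcal C$ be the unit circle of that subspace. We evaluate functions only at the common Lebesgue points of a basis. Each element of $\mathcal C$ is orthogonal to $U$, so it takes both signs. By Proposition~\ref{nodal}, its sign pattern on $(0,\infty)$ is one of
\[
(+,-),\qquad(-,+),\qquad(+,-,+),\qquad(-,+,-).
\]

The last sign of the pattern is an odd function on the connected set $\mathcal C$, so it is not locally constant. Hence there are $\phi_j\to\phi$ in $\mathcal C$ such that the pattern of $\phi$ ends with $+$ and that of each $\phi_j$ ends with $-$. For large $j$ the pattern of $\phi_j$ contains that of $\phi$. So $\phi$ has the pattern $(-,+)$, and $\phi_j$ has the pattern $(-,+,-)$. Write
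\[
\phi_j=-f_1^j+f_2^j-f_3^j ,
\]
where the $f_i^j\ge0$ are nonzero and vanish outside $(0,a_j)$, $(a_j,b_j)$ and $(b_j,\infty)$ respectively.

Fix $r_1<r_2$ at which $\phi>0$. For large $j$ we have $a_j\le r_1<r_2\le b_j$. Moreover
\[
f_1^j\to\phi_-,\qquad f_2^j\to\phi_+,\qquad f_3^j\to0
\]
pointwise, and all these functions are dominated by one element of $\cH$. By Lemma~\ref{strict},
\begin{equation}\label{far}
J(r,t)\le Ct^{-n-sp}\qquad\text{for }r<r_1,\ t>r_2 .
\end{equation}

The three pieces belong to $\cH$. This is clear for $f_2^j=(\phi_j)_+$. For $f_1^j$ we have $|Df_1^j|\le|D\phi_j|$, except when one radius is below $a_j$ and the other is above $b_j$. Those pairs give a finite contribution by \eqref{far}. Finally, $f_3^j=(\phi_j)_--f_1^j$.

For $i<l$ put
\[
w_{il}^j=-P(f_i^j,f_l^j)=2\iint J(|x|,|y|)\,f_i^j(x)f_l^j(y)\,dx\,dy>0 .
\]
By \eqref{far} and dominated convergence, $w_{13}^j\to0$. By Fatou's lemma, $\liminf w_{12}^j>0$. Hence
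\begin{equation}\label{ratio1}
w_{13}^j/w_{12}^j\to0 .
\end{equation}

Since $J(r,t)$ is increasing in $r<t$, for $t>b_j$ we have
\[
\int J(|x|,t)f_1^j\,dx\le J(a_j,t)\int f_1^j,\qquad \int J(|x|,t)f_2^j\,dx\ge J(a_j,t)\int f_2^j .
\]
Thus $w_{13}^j/w_{23}^j\le\int f_1^j\big/\int f_2^j$. Now $\int U^{p^*-1}\phi_-=\int U^{p^*-1}\phi_+$, the function $U$ is strictly decreasing, and $\phi$ has the pattern $(-,+)$. It follows that $\int\phi_-<\int\phi_+\le\infty$. We apply dominated convergence to the numerator and Fatou's lemma to the denominator, and obtain
\begin{equation}\label{ratio2}
\limsup_{j\to\infty}\,w_{13}^j/w_{23}^j<1 .
\end{equation}

By \eqref{ratio1}, \eqref{ratio2} and Lemma~\ref{three}, the form $P$ is negative definite on $\operatorname{span}\{f_1^j,f_3^j\}$ for large $j$. This contradicts \eqref{index}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nondeg}]
Lemma~\ref{nonradial} and Proposition~\ref{radial} give $\dim\ker Q\le n+2$. The map $g\mapsto T_gU$ is continuous into $\W$, because translations and dilations act continuously on $L^p(\R^{2n})$. Corollary~\ref{directions} therefore shows that the distributions \eqref{tangent} lie in $\ker Q$.

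They are linearly independent. Indeed, the first two are even and the others are odd, and a nonzero function in $L^{p^*}$ is neither homogeneous nor constant in some direction.
\end{proof}

\subsection{Nonlinear coercivity}

Choose $\zeta_1,\dots,\zeta_{n+2}\in C_c^\infty(\R^n)$ biorthogonal to the basis \eqref{tangent}.

\begin{proposition}\label{local}
There are $c,\varepsilon_0>0$ such that
\[
\delta(U+v)\ge c\,\cD(v)\quad\text{and}\quad\delta(U+v)\ge c[v]^2
\]
whenever $[v]\le\varepsilon_0$ and $\int v\zeta_l=0$ for all $l$.
\end{proposition}

\begin{proof}
If the first inequality fails, Proposition~\ref{twoscale} produces a nonzero $\psi\in\ker Q$ with $\int\psi\zeta_l=0$ for all $l$. This contradicts Theorem~\ref{nondeg}. The second inequality follows from \eqref{Dnorm}.
\end{proof}

\section{Qualitative compactness and proof of Theorem~\ref{main}}\label{sec4}

\subsection{Qualitative compactness}

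The following fact is well known. We include a short proof, which combines Hedberg's pointwise argument \cite{Hed} with the method of \cite{Lieb}.

\begin{proposition}\label{compact}
Suppose that $u_j\ne0$ and $[u_j]/\|u_j\|_{p^*}\to S$. Along a subsequence, there are $g_j$ and an extremal $U$ as in Section~\ref{sec2} such that $T_{g_j}u_j\to U$ in $\W$.
\end{proposition}

\begin{proof}
For $u\in\W$, let $u_{x,r}$ be the mean of $u$ over the ball $B_r(x)$. Put
\[
N(u)=\sup_{x,r}r^{\frac{n-sp}p}|u_{x,r}|,\qquad k(x)^p=\int\frac{|Du(x,y)|^p}{|x-y|^{n+sp}}\,dy .
\]
For every $r>0$ we have $|u(x)|\le r^{-(n-sp)/p}N(u)+Cr^sk(x)$. Optimizing in $r$ and integrating gives $\|u\|_{p^*}^{p^*}\le C[u]^pN(u)^{p^*-p}$.

Normalize $\|u_j\|_{p^*}=1$. After translations and dilations, we may assume $|(u_j)_{0,1}|\ge c$. A subsequence then converges weakly and almost everywhere to some $u\ne0$. Put $v_j=u_j-u$. The Brezis--Lieb lemma \cite{BL83}, applied to $u_j$ and to $Du_j$, gives
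\[
1=\|u\|_{p^*}^{p^*}+\|v_j\|_{p^*}^{p^*}+o(1),\qquad S^p=[u]^p+[v_j]^p+o(1).
\]
By \eqref{sob} and the strict concavity of $\tau\mapsto\tau^{p/p^*}$, we get $\|u\|_{p^*}=1$, $[u]=S$ and $[v_j]\to0$. One further map $T_g$ takes $u$ to $U$.
\end{proof}

\subsection{Choice of an extremal}

\begin{lemma}\label{modulate}
If $u_j\to U$ in $\W$, then for large $j$ there are $g_j$ such that $v_j=T_{g_j}u_j-U$ satisfies $[v_j]\to0$ and $\int v_j\zeta_l=0$ for all $l$.
\end{lemma}

\begin{proof}
Consider the map $(g,u)\mapsto\big(\int(T_gu-U)\zeta_l\big)_l$. It is of class $C^1$, since $T_g$ can be moved onto the test functions. It vanishes at $g=(1,1,0)$, $u=U$, and its derivative in $g$ at that point is the identity matrix. The implicit function theorem gives $g_j\to(1,1,0)$ with the required orthogonality. Finally, $[v_j]\le C[u_j-U]+[T_{g_j}U-U]\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

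\begin{proof}[Proof of Theorem~\ref{main}]
Both sides of \eqref{stab} are invariant under the maps $T_g$. If \eqref{stab} fails for every $c>0$, there are $u_j\ne0$ with
\begin{equation}\label{fail}
\frac{[u_j]}{S\|u_j\|_{p^*}}-1<\frac1j\,d(u_j,\cM)^2\le\frac1j .
\end{equation}
By Proposition~\ref{compact} and Lemma~\ref{modulate}, we may assume that $u_j=U+v_j$ with $[v_j]\to0$ and $\int v_j\zeta_l=0$. The left side of \eqref{fail} is then comparable to $\delta(U+v_j)$, which is at least $c[v_j]^2$ by Proposition~\ref{local}. On the other hand, $d(u_j,\cM)\le C[v_j]$. This contradicts \eqref{fail} for large $j$.

It remains to prove optimality. The space $\cH$ has infinite dimension, since it contains $\min\{U,\tau\}$ for every $\tau>0$. Choose $\phi\in\cH\setminus\ker Q$. By \eqref{second}, the left side of \eqref{stab} for $u=U+t\phi$ is $O(t^2)$.

We claim that $d(U+t\phi,\cM)\ge ct$ for small $t>0$. Otherwise there are $t_j\downarrow0$ and $V_j\in\cM$ with $(V_j-U)/t_j\to\phi$ in $\W$. Corollary~\ref{directions} then gives $\phi\in\ker Q$, a contradiction. Hence \eqref{stab} fails for every exponent smaller than $2$.
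\end{proof}

\begin{proof}[Proof of Corollary~\ref{finite}]
Suppose that $u_j$ are nonzero extremals, no two of which are related by a map $T_g$. By Proposition~\ref{compact} and Lemma~\ref{modulate}, we may assume along a subsequence that $u_j=U+v_j$ with $[v_j]\to0$ and $\int v_j\zeta_l=0$. Proposition~\ref{local} gives $v_j=0$ for all large $j$, a contradiction.
\end{proof}

\appendix

\section{A nodal theorem for matrices}\label{app}

\begin{lemma}\label{three}
Let $P$ be a symmetric bilinear form. Let $f_1,f_2,f_3$ be vectors with $w_{il}:=-P(f_i,f_l)>0$ for $i\ne l$, and with $P(f_1-f_2+f_3,\cdot)=0$. If
\[
\frac{w_{13}}{w_{12}}+\frac{w_{13}}{w_{23}}<1,
\]
then $P(c_1f_1+c_3f_3)<0$ for all $(c_1,c_3)\ne(0,0)$.
\end{lemma}

\begin{proof}
We have $P(f_1)=w_{13}-w_{12}$ and $P(f_3)=w_{13}-w_{23}$. Hence
\[
P(c_1f_1+c_3f_3)=w_{13}(c_1-c_3)^2-w_{12}c_1^2-w_{23}c_3^2 .
\]
The claim follows from $(c_1-c_3)^2\le(w_{12}^{-1}+w_{23}^{-1})(w_{12}c_1^2+w_{23}c_3^2)$.
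\end{proof}

\begin{proposition}\label{matrix}
Let $A$ be a real symmetric $N\times N$ matrix with arbitrary diagonal and with $A_{ij}=-J_{ij}<0$ for $i\ne j$. Assume that
\begin{equation}\label{crossd}
J_{ik}J_{jl}<\min\{J_{ij}J_{kl},\ J_{il}J_{jk}\}\qquad\text{whenever }i<j<k<l .
\end{equation}
Then no eigenvector for the second smallest eigenvalue $\lambda_2$ has four nonzero entries with alternating signs.
\end{proposition}

\begin{proof}
We may assume $N\ge4$. Place the indices in order on a circle. Condition \eqref{crossd} is invariant under rotations and reflections of the circle. Call a vector \emph{good} if it has no four alternating entries. This means that its positive and its negative entries lie in two disjoint arcs. Good vectors form a closed set.

By the Perron--Frobenius theorem, $P=A-\lambda_2I$ has exactly one negative eigenvalue, and every nonzero $x\in\ker P$ has entries of both signs.

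\emph{Step 1: if $0\ne x\in\ker P$ is good, then all nearby vectors are good.} Suppose that $x_z=0$, and cut the circle at $z$. Assume first that the sign pattern of $x$ on the resulting line has length three. Then $\pm x=f_1-f_2+f_3$, where the $f_i\ge0$ are nonzero and have consecutive supports. Put $a_i=\sum_{j\ne z}J_{zj}f_i(j)$ and $w_{il}=-P(f_i,f_l)$. The equation $(Px)_z=0$ gives $a_2=a_1+a_3$.

Apply \eqref{crossd} to $z$ and one index from each of the three supports, multiply by the corresponding entries, and sum. This gives
\[
w_{13}a_2<w_{12}a_3,\qquad w_{13}a_2<w_{23}a_1 .
\]
Hence $w_{13}/w_{12}+w_{13}/w_{23}<1$. By Lemma~\ref{three}, $P$ has two negative eigenvalues, a contradiction. So every zero of $x$ lies in one of the two gaps between an arc of positive entries and an arc of negative entries.

Suppose next that one gap contains two zeros $z,z'$. Label them so that $z,z',i,l$ are in cyclic order, for a suitable orientation, whenever $x_i>0>x_l$. Then $J_{zi}J_{z'l}<J_{zl}J_{z'i}$. Multiplying by $x_i|x_l|$ and summing, we get
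\[
\Big(\sum_{x_i>0}J_{zi}x_i\Big)\Big(\sum_{x_l<0}J_{z'l}|x_l|\Big)<\Big(\sum_{x_l<0}J_{zl}|x_l|\Big)\Big(\sum_{x_i>0}J_{z'i}x_i\Big).
\]
The two sides are equal because $(Px)_z=(Px)_{z'}=0$, a contradiction. So each gap contains at most one index, and every small perturbation of $x$ is good.

\emph{Step 2: deformation.} Let $J^*_{ij}=\sin^{-2}(\pi(i-j)/N)$. By Ptolemy's identity, $J^*$ satisfies \eqref{crossd}. Let $A^*$ be the matrix with off-diagonal entries $-J^*_{ij}$ and zero row sums. It is circulant, with eigenvalues
\[
2\sum_{j=1}^{N-1}\frac{\sin^2(\pi jk/N)}{\sin^2(\pi j/N)}=2k(N-k),\qquad0\le k<N .
\]
Its second eigenspace consists of the vectors $x_j=a\cos(2\pi j/N+b)$, and these are good.

Join $A$ to $A^*$ by matrices $A_\tau$, $0\le\tau\le1$, with off-diagonal entries $-J_{ij}^{1-\tau}(J^*_{ij})^\tau$ and linearly interpolated diagonal. They all satisfy \eqref{crossd}. For each $\tau$, the unit vectors of the second eigenspace form a connected set modulo sign. By Step~1, either all of them are good or none is. Call $\tau$ good or bad accordingly.

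The second eigenvalue depends continuously on $\tau$, so a limit of second eigenvectors is a second eigenvector. The set of good $\tau$ is closed because good vectors form a closed set. The set of bad $\tau$ is closed by Step~1. Since $\tau=1$ is good, so is $\tau=0$.
\end{proof}

\end{document}
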